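\documentclass[oneside,12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.78]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\Sfrak}{\mathfrak{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
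\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coLie}{coLie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{parag}[equation]{}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}
\newtheorem{porism}[equation]{Porism}
\newtheorem{warning}[equation]{Warning}
\newtheorem{notation}[equation]{Notation}
\newtheorem{exmp}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

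\begin{document}

\title{Commutative structure on quotients in characteristic $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v\colon I\to\one$ be a morphism to the unit of a $\QQ$-linear stable symmetric monoidal $\infty$-category. We prove that the cofibers $\one/v^n$ of its tensor powers are commutative algebras for all large $n$ if and only if $v$ is nilpotent on its own cone. If $\one/v$ has a unital multiplication, then $n\geqslant2$ is enough and this bound is optimal; in the same situation, Burklund's theorem provides an $\Ebb_{n-1}$-structure. The proof builds $\one/v^n$ out of the cells of the Chevalley-Eilenberg algebra of a free Lie algebra. We deduce that in characteristic $0$ every dualizable object generates the same thick ideal as a dualizable commutative algebra, and we give applications to formal completions, to representations of Lie algebras, and to derived subschemes.
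\end{abstract}
\keywords{Commutative algebras, quotients, Chevalley-Eilenberg complexes, Lie algebras, formal completions, perfect complexes.}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\subsection*{Motivations}
The Chevalley-Eilenberg functors, constructed in a model independent way in \cite{pavia}, produce objects of two kinds. A morphism of Lie algebras $\hfrak\to\gfrak$ gives a commutative \textit{algebra} $\CE^{\bullet}(\hfrak)$ over $\CE^{\bullet}(\gfrak)$, hence a geometric object, while a representation $M$ of $\gfrak$ only gives a \textit{module} $\CE^{\bullet}(\gfrak;M)$. Modules are much easier to construct, because one can take cones. This paper is about the way back: can a module satisfying a finiteness condition be traded for a commutative algebra satisfying the same condition? The question makes sense in any stable symmetric monoidal $\infty$-category. Given a dualizable object $X$, there are two classical candidates for an algebra with the same support.
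\begin{enumerate}
\item The endomorphism algebra $X\otimes X^{\vee}$ is dualizable, but it is not commutative.
\item The Koszul algebra of a morphism $v\colon I\to\one$ cutting out the support is commutative. However, it is built from all the symmetric powers of $\Sigma I$, so one cannot expect it to be dualizable unless $I$ behaves like a vector bundle. This is one of the reasons why the resolution property is often assumed in derived algebraic geometry, see for instance \cite{khan}.
\end{enumerate}
In spectra nothing better can be done, since no non-zero finite torsion spectrum is a commutative algebra.

Burklund \cite[Theorem 1.5]{burklund} discovered that any \textit{finite} amount of commutativity can nevertheless be achieved: if the cofiber $\one/v$ has a unital multiplication, then the cofiber $\one/v^n$ of $v^{\otimes n}$ is an $\Ebb_{n-1}$-algebra. His quotients have since been used to describe completions \cite{LZ,jin} and to construct points of tensor triangulated categories \cite{BHR}. In that theorem the exponent grows with the amount of commutativity, so it does not make any single quotient commutative. We show that in characteristic $0$ this growth disappears: already $\one/v^2$ is an $\Ebb_\infty$-algebra. For example, if $A$ is any associative algebra, then the pullback $A\times_{A\otimes A}A$ along the two unit maps carries a \textit{commutative} algebra structure, because its underlying object is $\one/v^2$ for $v$ the fiber of $\one\to A$.

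The strategy of the proof is Burklund's. One sets up an obstruction theory by attaching cells to a filtered algebra, and runs it in a deformation of the ambient $\infty$-category, in the spirit of \cite{PP}. What changes is the supply of cells. In arity $k$, his $\Ebb_n$-cells spread over a range of degrees whose length grows with $n$. We use instead the generators of the Chevalley-Eilenberg algebra of a free Lie algebra, which lie in a single degree. As a result, commutativity costs no more than associativity.

\subsection*{Outline of the paper}
In Section \ref{sec:quotients} we determine when the quotients $\one/v^n$ have a unital multiplication; this part is valid in every characteristic. In Section \ref{sec:obstruction} we set up the obstruction theory. Section \ref{sec:main} contains the proof of our main result, which reads as follows.

\begin{theoremn}[Theorems \ref{thm:tower} and \ref{thm:criterion}, Example \ref{ex:sharp}]
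Let $\scrC$ be a $\QQ$-linear stable symmetric monoidal $\infty$-category, and let $v\colon I\to\one$ be any morphism in $\scrC$.
\begin{enumerate}
\item If $\one/v$ has a unital multiplication, then
$$\cdots\longrightarrow\one/v^4\longrightarrow\one/v^3\longrightarrow\one/v^2$$
lifts to a tower of commutative algebras. The object $\one/v$ itself need not admit a commutative algebra structure, even if it is an associative algebra.
\item In general, $\one/v^n$ admits a commutative algebra structure for some $n\geqslant1$ if and only if $v^{\otimes e}\otimes\one/v$ is null for some $e\geqslant1$. In this case, it admits one for every $n\geqslant 2e+2$.
\end{enumerate}
\end{theoremn}

In Section \ref{sec:applications} we answer the question above, in several forms.

\begin{theoremn}[Corollary \ref{cor:support}, Theorems \ref{thm:completion}, \ref{thm:lie} and \ref{thm:scheme}]\
\begin{enumerate}
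\item For every dualizable object $X$ of $\scrC$ there is a tower of dualizable commutative algebras $K_n$, each generating the same thick ideal as $X$. If $\scrC$ is presentably symmetric monoidal, its completion along $X$ is equivalent to $\lim_n\Mod_{K_n}(\scrC)$ as a symmetric monoidal $\infty$-category.
\item Let $\gfrak$ be a connected Lie algebra of finite type over $\QQ$, and let $M$ be a non-zero perfect representation. There is a morphism $\hfrak\to\gfrak$ such that $\CE^{\bullet}(\hfrak)$ is a perfect $\CE^{\bullet}(\gfrak)$-module generating the same thick subcategory as $\CE^{\bullet}(\gfrak;M)$.
\item On any Noetherian $\QQ$-scheme, all sufficiently thick infinitesimal neighborhoods of a closed subscheme are truncations of derived closed subschemes with perfect structure sheaf.
\end{enumerate}
\end{theoremn}

Finally, in Section \ref{sec:open} we state two problems that our methods leave open.

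\subsection*{Possible future developments of the theory}
Our construction is quantitative: over a local $\QQ$-algebra it turns a complex of total rank $\rho$ into a commutative algebra of total rank at most $\rho^4$ (Corollary \ref{cor:rank}). So the question of Iyengar and Walker \cite{IW} on exponential lower bounds for ranks of complexes is equivalent, in characteristic $0$, to the same question for commutative algebras. The algebras in this comparison are not connected in general. For this reason we obtain no new case of Halperin's toral rank conjecture; see Problem \ref{prob:connected}.

\subsection*{Notations, conventions and main references}
\begin{itemize}
\item We use the language of \cite{ha}. \textit{Commutative algebra} means $\Ebb_\infty$-algebra, and limits, colimits and tensor products are derived.
\item The tensor product of a stable symmetric monoidal $\infty$-category is assumed to be exact in each variable. We write $\one$ for the unit, $\Sigma$ for the suspension, and $[X,Y]$ for $\pi_0\Map(X,Y)$. The $\infty$-category is \textit{$\QQ$-linear} if $[\one,\one]$ is a $\QQ$-algebra.
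\item We abbreviate $I^{\otimes n}$ and $v^{\otimes n}$ to $I^n$ and $v^n$. An algebra structure on the cofiber $\one/v$ of $v\colon I\to\one$ is always required to have the canonical map $\one\to\one/v$ as its unit.
\item Our main references are \cite{burklund} for quotients, \cite{LV} for Koszul duality, and \cite{FHT} for rational homotopy theory.
\end{itemize}

\section{Quotients of the unit}
\label{sec:quotients}
In this section $\scrC$ is any stable symmetric monoidal $\infty$-category, and $v\colon I\to\one$ is a morphism in $\scrC$.

\subsection{Main definitions and notations}
The material of this subsection is standard; compare \cite{balmer}.

\begin{defn}
We say that $v$ \textit{kills} an object $M$ if $v\otimes M\colon I\otimes M\to M$ is null, and that $v$ is \textit{nilpotent on $M$} if some power $v^e$, $e\geqslant 1$, kills $M$.
\end{defn}

\begin{parag}
\label{parag:kills}
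The morphism $v$ kills $M$ if and only if $M\to\one/v\otimes M$ has a retraction. In particular, $v$ kills $\one/v$ if and only if there is a multiplication $\one/v\otimes\one/v\to\one/v$ which is unital on one side up to homotopy. This is what we mean by saying that $\one/v$ \textit{has a unital multiplication}.

If $v$ kills $M$, then it kills $M\otimes N$ for every $N$. Moreover, every morphism $f\colon Y\to M$ satisfies
\begin{equation}
\label{eq:interchange}
f\circ(v\otimes Y)\simeq(v\otimes M)\circ(I\otimes f)\simeq0,
\end{equation}
so $f$ factors through $\one/v\otimes Y$.
\end{parag}

\begin{parag}
Given $u\colon J\to\one$ and $u'\colon J'\to\one$, the octahedral axiom yields a cofiber sequence
\begin{equation}
\label{eq:octahedron}
J\otimes\one/u'\longrightarrow\one/(u\otimes u')\longrightarrow\one/u.
\end{equation}
This defines the canonical maps $\one/v^{n+1}\to\one/v^n$, and shows that $\one/v^n$ is an iterated extension of the objects $I^b\otimes\one/v$ for $0\leqslant b\leqslant n-1$.
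\end{parag}

\begin{lemma}
\label{lemma:thick}
The objects on which $v$ is nilpotent form a thick ideal.
\end{lemma}
\begin{proof}
Only closure under extensions needs an argument. Let $M'\to M\to M''$ be a cofiber sequence such that $v^a$ kills $M'$ and $v^b$ kills $M''$. Then $v^b\otimes M$ lifts to a morphism $I^b\otimes M\to M'$, and \eqref{eq:interchange} applied to this lift shows that $v^{a+b}$ kills $M$.
\end{proof}

\subsection{Unital multiplications}
The Moore spectrum $\mathbb{S}/2$ has no unital multiplication, while the quotients by higher powers of $2$ do \cite{oka}. The general form of this phenomenon is the following.

\begin{proposition}\
\label{prop:unital}
\begin{enumerate}
\item If $v^e$ kills $\one/v$, then $v^a$ kills $\one/v^b$ whenever $a\geqslant e+1$ and $a\geqslant b\geqslant1$. In particular, $\one/v^{e+1}$ has a unital multiplication.
\item If $\one/v^n$ has a unital multiplication for some $n\geqslant 1$, then $v^{3n-1}$ kills $\one/v$.
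\end{enumerate}
\end{proposition}

\begin{parag}
We shall work in the homotopy category $\scrH$ of the slice $\scrC_{/\one}$. This is a symmetric monoidal category whose unit is terminal, and $I$ is an object of $\scrH$ by means of $v$. Hence every injection $\{1,\ldots,b\}\to\{1,\ldots,m\}$ induces a morphism $I^m\to I^b$ in $\scrH$, which we call a \textit{projection}.
\end{parag}

\begin{lemma}
\label{lemma:equalize}
Let $w\colon W\to\one$ be such that $v^e$ kills $\one/w$. Then any two morphisms $Y\to W$ in $\scrH$ become equal after precomposition with $v^e\otimes Y\colon I^e\otimes Y\to Y$.
\end{lemma}
\begin{proof}
The mapping space from $Y$ to $W$ in $\scrC_{/\one}$ is a fiber of the infinite loop map $\Map(Y,W)\to\Map(Y,\one)$. Therefore $\Hom_{\scrH}(Y,W)$ is either empty or a torsor under $[Y,\Sigma^{-1}\one/w]$, naturally in $Y$. By \eqref{eq:interchange}, the difference of the two morphisms vanishes after precomposition with $v^e\otimes Y$.
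\end{proof}

\begin{lemma}
\label{lemma:projections}
Let $m\geqslant2$, and suppose that the projections $I^m\to I$ onto two distinct factors are equal in $\scrH$. Then $v^a$ kills $\one/v^b$ whenever $a\geqslant m-1$ and $a\geqslant b\geqslant1$.
\end{lemma}
\begin{proof}
We first claim that all projections $I^{a+b}\to I^b$ are equal in $\scrH$. Since $a\geqslant1$, any two injections $\{1,\ldots,b\}\to\{1,\ldots,a+b\}$ are joined by a chain of injections in which consecutive terms differ in exactly one value. So consider two injections of the latter kind. Since $a+b\geqslant m+(b-1)$, we can choose $m$ indices which include the two values where they differ, and which avoid their $b-1$ common values. Up to reordering the factors, the two projections are then obtained by composing the same projection $I^{a+b}\to I^m\otimes I^{b-1}$ with $p\otimes I^{b-1}$ and $p'\otimes I^{b-1}$, where $p$ and $p'$ are the projections in the hypothesis. This proves the claim.

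The morphism $v^a\otimes\one/v^b$ is induced on vertical cofibers by the outer square of
$$\begin{tikzcd}
I^a\otimes I^b\ar[r,"p_2"]\ar[d,"p_1"']&I^b\ar[d,"v^b"]\\
I^a\ar[r,"v^a"']\ar[ur,dashed,"s"]&\one.
\end{tikzcd}$$
Since $a\geqslant b$, there exists a projection $s$. By the claim, $s\circ p_1$ and $p_2$ are homotopic \textit{in the slice} $\scrC_{/\one}$, which means that $s$ is a diagonal filler of the square. So the square, seen as a morphism between its vertical arrows, factors through the identity of $I^b$. The cofiber of the identity is zero, hence $v^a\otimes\one/v^b$ is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unital}]
For (1), apply Lemma \ref{lemma:equalize} to the two projections $I^2\to I$. It follows that the hypothesis of Lemma \ref{lemma:projections} holds with $m=e+2$. For (2), apply Lemma \ref{lemma:equalize} with $w=v^n$ and $e=n$ to the two projections $I^n\otimes I^n\to I^n$. We get that the projections $I^{3n}\to I^n$ onto two disjoint blocks are equal. Composing with a projection $I^n\to I$, we see that the hypothesis of Lemma \ref{lemma:projections} holds with $m=3n$.
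\end{proof}

\section{An obstruction theory in characteristic \texorpdfstring{$0$}{0}}
\label{sec:obstruction}
The goal of this section is Proposition \ref{prop:obstruction}, a commutative counterpart to \cite[Proposition 2.4]{burklund}.

\subsection{Chevalley-Eilenberg algebras of free Lie algebras}
\begin{parag}
Let $\scrU=\Fun(\operatorname{Fin}^{\simeq},\Mod_{\QQ})$ be the $\infty$-category of symmetric sequences of $\QQ$-modules with the Day convolution, and let $x$ be the sequence consisting of $\QQ$ in arity $1$. Then $\scrU$ is the free $\QQ$-linear stable presentably symmetric monoidal $\infty$-category on the object $x$, and $x^k$ is the regular representation of $\Sfrak_k$ in arity $k$. Since we are in characteristic $0$, tensor products and free commutative algebras in $\scrU$ are computed by the strict constructions on symmetric sequences of chain complexes.
\end{parag}

\begin{construction}
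\label{constr:cells}
Let $\coLie(k)$ be the linear dual of the arity $k$ part of the Lie operad, and set
$$W_k\coloneqq\Sigma^{-1}\left(\coLie(k)\otimes_{\Sfrak_k}(\Sigma x)^{k}\right),\qquad k\geqslant1.$$
This is a finite dimensional representation of $\Sfrak_k$, sitting in arity $k$ and in homological degree $k-1$; in particular $W_1=x$. The cobracket of the cofree conilpotent Lie coalgebra on $\Sigma x$ defines a quadratic differential on
$$Q_\infty\coloneqq\Sym(W_1\oplus W_2\oplus\cdots),$$
which preserves the arity. Let $Q_k\subseteq Q_\infty$ be the differential graded subalgebra generated by $W_1,\ldots,W_k$. Thus $Q_\infty$ is the universal form of the Chevalley-Eilenberg algebra of a free Lie algebra, and $Q_k$ is that of a free $k$-step nilpotent Lie algebra.

The algebra $Q_\infty$ is also the cobar construction on the bar construction of the trivial square-zero extension $\one\oplus x$. Since the commutative operad is Koszul, the projection
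\begin{equation}
\label{eq:koszul}
Q_\infty\longrightarrow\one\oplus x
\end{equation}
is a quasi-isomorphism (\cite{GK}, \cite[Chapters 11 and 13]{LV}).
\end{construction}

\begin{lemma}
\label{lemma:cells}
Let $k\geqslant2$, and let $a_k\colon\Sigma^{-1}W_k\to Q_{k-1}$ be the morphism given by the differential.
\begin{enumerate}
\item The algebra $Q_k$ is the pushout in $\CAlg(\scrU)$ of the span $Q_{k-1}\leftarrow\Sym(\Sigma^{-1}W_k)\to\one$ given by $a_k$ and by the augmentation.
\item The algebra $Q_{k-1}$ agrees with $\one\oplus x$ in arities less than $k$, and $a_k$ is an equivalence onto its arity $k$ part.
\item The object $W_k$ is a retract of a finite direct sum of copies of $\Sigma^{k-1}x^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the cone of the identity of $\Sigma^{-1}W_k$. Then $Q_k$ is the strict tensor product $Q_{k-1}\otimes_{\Sym(\Sigma^{-1}W_k)}\Sym(C)$, and $\Sym(C)$ is a semi-free resolution of $\one$. This gives (1). The algebras $Q_j$ and $Q_\infty$ coincide in arities at most $j$. By \eqref{eq:koszul}, this gives the first half of (2), and shows that the arity $k$ part of $Q_k$ is acyclic. That part is the cone of $a_k$ in arity $k$, whence the second half. Assertion (3) is Maschke's theorem.
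\end{proof}

\subsection{Attaching the cells}
\begin{proposition}
\label{prop:obstruction}
Let $\scrD$ be a $\QQ$-linear stable presentably symmetric monoidal $\infty$-category, and let $u\colon J\to\one$ be a morphism such that
$$[\Sigma^{2k-3}J^k,\one/u]=0\qquad\text{for all }k\geqslant2.$$
Then $\one/u$ admits a commutative algebra structure such that, for every commutative algebra $B$ in $\scrD$, the following hold.
\begin{enumerate}
\item If $[\Sigma^{2k-2}J^k,B]=0$ for all $k\geqslant2$, then every morphism $\one/u\to B$ in $\scrD_{\one/}$ lifts to a morphism of commutative algebras.
\item If $[\Sigma^{2k-1}J^k,B]=0$ for all $k\geqslant1$, then any two morphisms of commutative algebras $\one/u\to B$ are homotopic.
\end{enumerate}
\end{proposition}
\begin{proof}
We use filtered objects $F_0\to F_1\to\cdots$ and $\NN$-graded objects of $\scrD$, both with the Day convolution. The associated graded functor $\gr$ and the underlying object functor $|-|=\colim_jF_j$ are symmetric monoidal and preserve colimits, and $\gr$ is conservative. For $Y$ in $\scrD$, let $Y\langle k\rangle$ be the filtered object which is zero below stage $k$ and constant with value $Y$ from stage $k$ on. A morphism out of $Y\langle k\rangle$ is a morphism from $Y$ to the stage $F_k$ of the target, and $\gr Y\langle k\rangle$ is $Y$ in weight $k$.

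Consider the symmetric monoidal left adjoint from $\scrU$ to graded objects of $\scrD$ which sends $x$ to $\Sigma J$ in weight $1$. It takes arity to weight. We keep the names $Q_k$, $W_k$ and $a_k$ for the images under this functor. By Lemma \ref{lemma:cells}(3),
\begin{equation}
\label{eq:retract}
W_k\text{ is a retract of a finite direct sum of copies of }\Sigma^{2k-1}J^k.
\end{equation}

Let $P$ be the cofiber of the morphism $J\langle1\rangle\to\one$ given by $u$, so that $F_0P=\one$ and $F_jP=\one/u$ for $j\geqslant1$. Let $R_1$ be the free filtered commutative algebra on the pointed object $\one\to P$. Since $\gr P$ is $\one$ in weight $0$ and $\Sigma J$ in weight $1$, we have $\gr R_1\simeq Q_1$. We shall construct inductively a sequence of filtered commutative algebras $R_1\to R_2\to\cdots$ whose associated graded is $Q_1\to Q_2\to\cdots$.

Suppose that $R_{k-1}$ has been constructed. By Lemma \ref{lemma:cells}(2), the morphism $P\to R_{k-1}$ is an equivalence on the stages less than $k$, so there is a cofiber sequence
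$$\one/u\longrightarrow F_kR_{k-1}\longrightarrow\gr_kR_{k-1}.$$
The obstruction to lifting $a_k\colon\Sigma^{-1}W_k\to\gr_kR_{k-1}$ to $F_kR_{k-1}$ lies in $[\Sigma^{-2}W_k,\one/u]$. This group vanishes by \eqref{eq:retract} and by our hypothesis. Choose a lift, and use it to form the pushout
$$R_k\coloneqq R_{k-1}\otimes_{\Sym(\Sigma^{-1}W_k\langle k\rangle)}\one.$$
Then $\gr R_k\simeq Q_k$ by Lemma \ref{lemma:cells}(1), which completes the induction. Put $R=\colim_kR_k$. By \eqref{eq:koszul}, the morphism $P\to R$ is an equivalence on associated graded objects, hence an equivalence. So $\one/u=|P|\simeq|R|$ is a commutative algebra.

Now set $R_0=\one$ and $T_k=\Map_{\CAlg(\scrD)}(|R_k|,B)$. The space of algebra morphisms $\one/u\to B$ is $\lim_kT_k$, and $T_1$ is the space of morphisms $\one/u\to B$ in $\scrD_{\one/}$. For every $k\geqslant1$, each fiber of $T_k\to T_{k-1}$ is the space of nullhomotopies of some morphism $\Sigma^{-1}W_k\to B$. So it is either empty or equivalent to $\Map(W_k,B)$. Under the hypothesis of (1), these fibers are non-empty for $k\geqslant2$ by \eqref{eq:retract}, so every point of $T_1$ lifts to the limit. Under the hypothesis of (2), the non-empty fibers are connected. Given two points of the limit, every path between their images in $T_{k-1}$ then lifts, up to homotopy relative to the endpoints, to a path between their images in $T_k$. Since $T_0$ is contractible, we obtain a path in the limit.
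\end{proof}

\section{Commutative quotients}
\label{sec:main}
In this section $\scrC$ is a $\QQ$-linear stable symmetric monoidal $\infty$-category. Our statements only involve a small full stable symmetric monoidal subcategory, so we may and do assume that $\scrC$ is small. The groups in Proposition \ref{prop:obstruction} have no reason to vanish in $\Ind(\scrC)$, and we shall first lift the problem to an $\infty$-category where they do.

\subsection{The additive deformation}
We only need the simplest of the deformations of \cite{PP}, which depends on the additive structure of $\scrC$ alone.

\begin{construction}
\label{constr:deformation}
Let $\scrD$ be the $\infty$-category of functors from $\scrC^{\operatorname{op}}$ to spectra which preserve finite products. Let $\nu\colon\scrC\to\scrD$ send $X$ to the connective cover of the mapping spectrum into $X$. Then $\scrD$ is the stabilization of $\mathscr{P}_{\Sigma}(\scrC)$ (\cite[Section C.1.5]{sag}), and it is presentably symmetric monoidal (\cite[Sections 4.8.1 and 4.8.2]{ha}). We shall use the following properties.
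\begin{enumerate}
\item The functor $\nu$ is fully faithful, symmetric monoidal, and preserves finite direct sums. In particular, $\scrD$ is $\QQ$-linear.
\item By the Yoneda lemma, $[\Sigma^t\nu X,\nu Y]=0$ for all $t<0$ and all $X$, $Y$ in $\scrC$.
\item By the universal property of $\scrD$, there is a symmetric monoidal left adjoint $\re\colon\scrD\to\Ind(\scrC)$ such that $\re\circ\,\nu$ is the canonical embedding.
\end{enumerate}
\end{construction}

\begin{warning}
The functor $\nu$ is \textit{not} exact: it preserves split cofiber sequences, but $\nu\Sigma X$ and $\Sigma\nu X$ are different objects.
\end{warning}

\begin{notation}
Let $\scrD_{\leqslant s}$ be the smallest full subcategory of $\scrD$ which is closed under extensions and contains $\Sigma^t\nu X$ for all $t\leqslant s$ and all $X$ in $\scrC$ (compare the weight structures of \cite{bondarko}). By Construction \ref{constr:deformation}, we have $\scrD_{\leqslant s}\otimes\scrD_{\leqslant s'}\subseteq\scrD_{\leqslant s+s'}$, and
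\begin{equation}
\label{eq:orthogonal}
[Z,\Sigma^t\nu Y]=0\qquad\text{for }Z\in\scrD_{\leqslant s}\text{ and }s<t.
\end{equation}
Given $v\colon I\to\one$ in $\scrC$, we denote by $\wt v\colon\wt I\to\one$ the fiber of $\one\to\nu(\one/v)$. Then $\one/\wt v\simeq\nu(\one/v)$ and $\re(\wt v)\simeq v$. Being an extension of $\one$ by $\Sigma^{-1}\nu(\one/v)$, the object $\wt I$ lies in $\scrD_{\leqslant0}$.
\end{notation}

\begin{lemma}
\label{lemma:vanishing}
Suppose that $\one/v$ has a unital multiplication. Let $M$ be an object of $\scrC$ killed by $v$, let $Z$ be in $\scrD_{\leqslant0}$, and let $a,b\geqslant0$. Then
$$[\Sigma^t\wt I^{\,a}\otimes Z,\ \wt I^{\,b}\otimes\nu M]=0\qquad\text{for all }t<a-b.$$
\end{lemma}
\begin{proof}
Write $A=\one/v$. The morphism $M\to A\otimes M$ is the inclusion of a direct summand, with complement $\Sigma I\otimes M$. Hence $\nu M\to\nu A\otimes\nu M$ is the inclusion of a direct summand, with complement $\nu(\Sigma I\otimes M)$. It follows that $\wt v$ kills $\nu M$, and that $\wt I\otimes\nu M\simeq\Sigma^{-1}\nu(\Sigma I\otimes M)$. Since $v$ also kills $\Sigma I\otimes M$, we can iterate and get
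\begin{equation}
\label{eq:shift}
\wt I^{\,b}\otimes\nu M\simeq\Sigma^{-b}\nu\left((\Sigma I)^b\otimes M\right).
\end{equation}
The object \eqref{eq:shift} is killed by $\wt v$. By \ref{parag:kills}, any morphism to it from $\Sigma^t\wt I^{\,a}\otimes Z$ factors through $\Sigma^t\wt I^{\,a}\otimes\nu A\otimes Z$. By hypothesis $v$ kills $A$, so \eqref{eq:shift} applies to $A$ as well, and
$$\Sigma^t\wt I^{\,a}\otimes\nu A\otimes Z\simeq\Sigma^{t-a}\nu\left((\Sigma I)^a\otimes A\right)\otimes Z$$
lies in $\scrD_{\leqslant t-a}$. Since $t-a<-b$, we conclude by \eqref{eq:orthogonal}.
\end{proof}

\subsection{The main theorems}
\begin{theorem}
\label{thm:tower}
Let $v\colon I\to\one$ be a morphism in $\scrC$ such that $\one/v$ has a unital multiplication. Then the tower $\cdots\to\one/v^3\to\one/v^2$ lifts to a tower in $\CAlg(\scrC)$.
\end{theorem}
\begin{proof}
The object $\one/\wt v^{\,n}$ is an iterated extension of the objects $\wt I^{\,b}\otimes\nu(\one/v)$ for $0\leqslant b\leqslant n-1$. So Lemma \ref{lemma:vanishing} gives
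\begin{equation}
\label{eq:line}
[\Sigma^t\wt I^{\,a},\one/\wt v^{\,n}]=0\qquad\text{for }t\leqslant a-n.
\end{equation}
Let $n\geqslant2$. For all $k\geqslant2$ we have $2k-3\leqslant nk-n$. Hence Proposition \ref{prop:obstruction} applies to $u=\wt v^{\,n}$, and makes $\one/\wt v^{\,n}$ into a commutative algebra. We also have $2k-2\leqslant(n+1)k-n$, so by \eqref{eq:line} and Proposition \ref{prop:obstruction}(1) the canonical map $\one/\wt v^{\,n+1}\to\one/\wt v^{\,n}$ lifts to a morphism of commutative algebras.

The functor $\re$ is exact and symmetric monoidal, and it sends $\wt v$ to $v$. It therefore carries the tower just constructed to a tower of commutative algebras in $\Ind(\scrC)$ which lifts $\cdots\to\one/v^3\to\one/v^2$. Its terms lie in the full symmetric monoidal subcategory $\scrC$.
\end{proof}

\begin{porism}
\label{porism:idempotent}
Let $K_n$ denote $\one/v^n$ with the commutative algebra structure just constructed. For all $m,n\geqslant2$, the two compositions
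$$K_{m+n}\longrightarrow K_m\longrightarrow K_m\otimes K_n\qquad\text{and}\qquad K_{m+n}\longrightarrow K_n\longrightarrow K_m\otimes K_n$$
are homotopic as morphisms of commutative algebras. Indeed, it is enough to check this before applying $\re$. The algebra $B=\one/\wt v^{\,m}\otimes\one/\wt v^{\,n}$ is an iterated extension of objects $\wt I^{\,b}\otimes\nu(\one/v\otimes\one/v)$ with $b\leqslant m+n-2$. For all $k\geqslant1$ we have $2k-1<(m+n)k-(m+n-2)$, so Lemma \ref{lemma:vanishing} shows that Proposition \ref{prop:obstruction}(2) applies to $u=\wt v^{\,m+n}$ and $B$.
\end{porism}

\begin{theorem}
\label{thm:criterion}
For any morphism $v\colon I\to\one$ in $\scrC$, the following are equivalent.
\begin{enumerate}
\item The morphism $v$ is nilpotent on $\one/v$.
\item For all sufficiently large $n$, the object $\one/v^n$ admits a commutative algebra structure.
\item For some $n\geqslant1$, the object $\one/v^n$ has a unital multiplication.
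\end{enumerate}
More precisely, if $v^e$ kills $\one/v$, then every $n\geqslant2e+2$ is sufficiently large.
\end{theorem}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{prop:unital}(2). Suppose that $v^e$ kills $\one/v$, and let $w\colon W\to\one$ denote $v^{e+1}$. By Proposition \ref{prop:unital}(1), the object $\one/w$ has a unital multiplication. Given $n\geqslant2e+2$, write $n=m(e+1)+j$ with $m\geqslant2$ and $0\leqslant j\leqslant e$. If $j=0$, we apply Theorem \ref{thm:tower} to $w$.

Otherwise, let $y\colon Y\to\one$ denote $v^j$. By Proposition \ref{prop:unital}(1) again, $w$ kills $\one/y$. Consider
$$u\coloneqq\wt w^{\,m}\otimes\wt y\colon J\coloneqq\wt W^m\otimes\wt Y\longrightarrow\one,$$
which satisfies $\re(u)\simeq v^n$. By \eqref{eq:octahedron}, the object $\one/u$ is an iterated extension of objects $\wt W^b\otimes\nu M$, where $b\leqslant m$ and $M$ is either $\one/w$ or $\one/y$. Moreover $J^k\simeq\wt W^{mk}\otimes\wt Y^k$, and $\wt Y^k$ lies in $\scrD_{\leqslant0}$. Since $2k-3<mk-m$ for all $k\geqslant2$, Lemma \ref{lemma:vanishing} applied to $w$ shows that $[\Sigma^{2k-3}J^k,\one/u]=0$. By Proposition \ref{prop:obstruction} the object $\one/u$ is a commutative algebra, and so is $\re(\one/u)\simeq\one/v^n$.
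\end{proof}

\subsection{Sharpness}
\begin{exmp}
\label{ex:sharp}
The tower of Theorem \ref{thm:tower} cannot start at $\one/v$. Let $\operatorname{Rep}(\operatorname{GL}_0)$ be Deligne's free $\QQ$-linear rigid additive symmetric monoidal category on an object $X$ of dimension $0$ (\cite[Section 10]{deligne}). Let $\scrC$ be the stable $\infty$-category of bounded complexes in $\operatorname{Rep}(\operatorname{GL}_0)$, whose homotopy category contains $\operatorname{Rep}(\operatorname{GL}_0)$ as a full subcategory. The associative algebra $A=X\otimes X^{\vee}$ is of the form $\one/v$, with $v$ the fiber of its unit. We claim that $A$ has no commutative and associative multiplication with this unit, even in the homotopy category.

The vector space $\Hom(A^n,A)\cong\QQ[\Sfrak_{n+1}]$ has as a basis the multilinear trace monomials in $n$ matrix variables. So a commutative multiplication has the form
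$$a*b=\alpha(ab+ba)+\beta\left(\tr(a)b+\tr(b)a\right)+\gamma\tr(ab)1+\delta\tr(a)\tr(b)1.$$
Since $\tr(1)=0$, we have $1*b=2\alpha b+(\beta+\gamma)\tr(b)1$, so unitality forces $\alpha=1/2$. The monomial $bac$ then has coefficient $1/4$ in $(a*b)*c$, and coefficient $0$ in $a*(b*c)$.
\end{exmp}

\begin{warning}
The assumption on the characteristic cannot be dropped. A commutative ring spectrum with trivial rationalization is $K(h)$-acyclic for all primes and all $0<h<\infty$ \cite{MNN}, so it vanishes if it is finite. Hence no Moore spectrum $\mathbb{S}/p^n$ with $n\geqslant1$ is a commutative algebra, although $p$ is nilpotent on $\mathbb{S}/p$.
\end{warning}

\section{From modules to commutative algebras}
\label{sec:applications}
\subsection{Supports and formal completions}
\begin{parag}
Let $\scrC$ be a $\QQ$-linear stable symmetric monoidal $\infty$-category, and let $X$ be a dualizable object. Let $v\colon I\to\one$ be the fiber of the unit of the algebra $X\otimes X^{\vee}$. Since $X$ is a module over this algebra, $v$ kills both $X$ and $\one/v\simeq X\otimes X^{\vee}$. So Theorem \ref{thm:tower} provides a tower of commutative algebras $K_n=\one/v^n$, for $n\geqslant2$.
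\end{parag}

\begin{corollary}
\label{cor:support}
Each $K_n$ is a dualizable commutative algebra, and it generates the same thick ideal as $X$.
\end{corollary}
\begin{proof}
The object $I$ is dualizable, hence so is $K_n$. By \eqref{eq:octahedron}, the object $K_n$ lies in the thick ideal generated by $X$. Conversely, $X$ is a retract of $K_n\otimes X$ because $v^n$ kills $X$.
\end{proof}

\begin{parag}
Suppose now that $\scrC$ is presentably symmetric monoidal. An object $Z$ is \textit{$X$-acyclic} if $Z\otimes X\simeq0$, and an object $Y$ is \textit{$X$-complete} if $\Map(Z,Y)$ is contractible for all $X$-acyclic $Z$. The $X$-complete objects form a symmetric monoidal localization $\scrC^{\wedge}_X$ of $\scrC$, the \textit{completion along $X$}. Since $X^{\vee}$ is a retract of $X^{\vee}\otimes X\otimes X^{\vee}$, every object of the form $X\otimes Y$ is $X$-complete, and hence so is every object of the thick ideal generated by $X$.

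Descriptions of completions by towers of Burklund quotients are known, see \cite{LZ,jin}. The new point in the next statement is that the $K_n$ are commutative, so that the whole tower is symmetric monoidal. In geometric terms, the formal completion is a union of affine objects with dualizable algebras of functions.
\end{parag}

\begin{theorem}
\label{thm:completion}
Extension of scalars induces a symmetric monoidal equivalence
$$\scrC^{\wedge}_X\overset{\simeq}{\longrightarrow}\lim_n\Mod_{K_n}(\scrC).$$
\end{theorem}
\begin{proof}
The symmetric monoidal functor $\Phi\colon\scrC\to\lim_n\Mod_{K_n}(\scrC)$ annihilates $X$-acyclic objects by Corollary \ref{cor:support}, so it factors through $\scrC^{\wedge}_X$. Its right adjoint $\Psi$ sends $(M_n)_n$ to $\lim_nM_n$. This limit is $X$-complete, because $M_n$ is a retract of $K_n\otimes M_n$.

The fiber of the unit $Y\to\Psi\Phi Y$ is $\lim_nI^n\otimes Y$. Tensoring with $X$ commutes with limits and makes all transition maps in this tower null, so the fiber is $X$-acyclic. Therefore the unit is an equivalence whenever $Y$ is $X$-complete. It remains to prove that $\Psi$ is conservative. For this, it suffices to show that $K_m\otimes\lim_nM_n\simeq M_m$ for every object $(M_n)_n$ and every $m\geqslant2$.

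Let $B$ be a commutative $K_m$-algebra. By Porism \ref{porism:idempotent}, the restriction map
$$\Map_{\CAlg(\scrC)_{K_m/}}(K_m\otimes K_n,B)\simeq\Map_{\CAlg(\scrC)}(K_n,B)\longrightarrow\Map_{\CAlg(\scrC)}(K_{m+n},B)$$
is nullhomotopic. These spaces are non-empty for $n\geqslant m$, so their colimit over $n$ is contractible. This says that the pro-object $\{K_m\otimes K_n\}_n$ of $\CAlg(\scrC)_{K_m/}$ is equivalent to the constant pro-object $K_m$. It follows that
$$\Mod_{K_m}(\scrC)\longrightarrow\lim_n\Mod_{K_m\otimes K_n}(\scrC)$$
is an equivalence. So there is a $K_m$-module $N$ such that $(K_m\otimes M_n)_n\simeq(N\otimes K_n)_n$. Taking $n=m$ and extending scalars along the multiplication $K_m\otimes K_m\to K_m$, we find that $N\simeq M_m$. Since $K_m$ is dualizable and $N$ is $X$-complete, we conclude that
\[K_m\otimes\lim_nM_n\simeq\lim_n\,(N\otimes K_n)\simeq N\simeq M_m.\qedhere\]
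\end{proof}

\subsection{Representations of Lie algebras}
\begin{parag}
\label{parag:sullivan}
In this subsection we work over $\QQ$. A differential graded Lie algebra $\gfrak$ is \textit{connected of finite type} if its homology is concentrated in positive degrees and finite dimensional in each degree. We shall use two classical facts from rational homotopy theory \cite{FHT}.
\begin{enumerate}
\item The functor $\CE^{\bullet}$ is an anti-equivalence between the homotopy category of such Lie algebras and that of commutative algebras $R$ with $\operatorname{H}^{<0}(R)=0$, $\operatorname{H}^0(R)=\QQ$, $\operatorname{H}^1(R)=0$, and finite dimensional cohomology in each degree.
\item A perfect module $N$ over such an algebra $R$ has a minimal semi-free model, whose basis is a basis of the cohomology of the fiber $\overline N\coloneqq N\otimes_R\QQ$. The basis elements of lowest cohomological degree are cocycles.
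\end{enumerate}
A representation $M$ of $\gfrak$ is \textit{perfect} if its total homology is finite dimensional. By its Postnikov filtration, $M$ is then a finite extension of shifts of the trivial representation. So $\CE^{\bullet}(\gfrak;M)$ is a perfect $\CE^{\bullet}(\gfrak)$-module, with fiber $M$.
\end{parag}

\begin{theorem}
\label{thm:lie}
Let $\gfrak$ be connected of finite type, and let $N$ be a non-zero perfect module over $R=\CE^{\bullet}(\gfrak)$, for instance $\CE^{\bullet}(\gfrak;M)$ for a non-zero perfect representation $M$. Then there is a morphism $\hfrak\to\gfrak$, with $\hfrak$ connected of finite type, such that $\CE^{\bullet}(\hfrak)$ is a perfect $R$-module generating the same thick subcategory as $N$.
\end{theorem}
\begin{proof}
We work in $\Perf(R)$, where every thick subcategory is an ideal, and we use cohomological degrees. After a shift, we may assume that the lowest cohomology of $\overline N$ is in degree $0$. A basis element of degree $0$ gives a morphism $R\to N$. Its fiber $p\colon P\to R$ is such that $\overline P$ has cohomology in degrees at least $1$. Let $w\colon W\to R$ be the fiber of $R\to N\otimes_RN^{\vee}$, and set
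$$v\coloneqq w\otimes p^m\colon I\coloneqq W\otimes P^m\longrightarrow R,$$
where $m$ is so large that $\overline I$ has cohomology in degrees at least $1$.

Since $w$ kills $N$, so does $v$. By \eqref{eq:octahedron}, all the quotients $R/v^n$ lie in the thick subcategory generated by $N$. By Lemma \ref{lemma:thick}, the morphism $v$ is nilpotent on $R/v$, so by Theorem \ref{thm:criterion} we can choose $n\geqslant3$ such that $B=R/v^n$ is a commutative $R$-algebra. The module $N$ is a retract of $B\otimes_RN$, so $B$ and $N$ generate the same thick subcategory. Finally, the cohomology of $\overline B$ consists of $\QQ$ in degree $0$ and of the cohomology of $\Sigma\overline I^{\,n}$, which lies in degrees at least $n-1\geqslant2$. By \ref{parag:sullivan}, the morphism $R\to B$ is therefore of the form $\CE^{\bullet}(\gfrak)\to\CE^{\bullet}(\hfrak)$.
\end{proof}

\begin{remark}
In topological terms, let $S$ be a simply connected space of finite rational type. Then every non-zero finitely generated thick subcategory of perfect modules over the rational cochains of $S$ is generated by the cochains of a fibration over $S$ whose fiber is simply connected and has finite dimensional rational cohomology. The cohomology ring of $S$ is not assumed to be Noetherian.
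\end{remark}

\subsection{Perfect thickenings of closed subschemes}
If a closed subscheme is the zero locus of a section of a vector bundle, the Koszul complex gives it a derived structure with perfect structure sheaf. The next result needs no vector bundle.

\begin{theorem}
\label{thm:scheme}
Let $X$ be a Noetherian $\QQ$-scheme, and let $Z$ be the closed subscheme defined by an ideal sheaf $\scrI$. For all sufficiently large $n$ there is a connective commutative $\scrO_X$-algebra $B$, perfect as an $\scrO_X$-module, such that $\pi_0B\cong\scrO_X/\scrI^n$.
\end{theorem}
\begin{proof}
We use two known results.
\begin{enumerate}
\item For every $c$, there exist a perfect complex $P$ supported on $Z$ and a morphism $P\to\scrO_Z$ with $c$-connective cofiber (approximation by perfect complexes: \cite{LN}, \cite[Tag 08ES]{stacks}).
\item If $f$ is a morphism of perfect complexes, $P$ is perfect, and $f\otimes\kappa(z)$ is null for every point $z$ in the support of $P$, then $f^{\otimes e}\otimes P$ is null for some $e\geqslant1$ (\cite[Theorem 3.8]{thomason}).
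\end{enumerate}
Since $X$ has finite cohomological dimension for quasi-coherent sheaves, we can choose $c\geqslant2$ in (1) so large that the cofiber of $P\to\scrO_Z$ has no global cohomology in degree $0$. Then $P$ is connective, $\pi_0P\cong\scrO_Z$, and $\scrO_X\to\scrO_Z$ lifts to a morphism $\scrO_X\to P$. Let $v\colon I\to\scrO_X$ be its fiber. The complex $I$ is perfect and connective, and the image of $\pi_0v$ is $\scrI$.

For $z$ in $Z$, the morphism $v\otimes\kappa(z)$ is zero on $\pi_0$, hence it is null. By (2), the morphism $v$ is nilpotent on $P\simeq\scrO_X/v$. By Theorem \ref{thm:criterion}, the perfect complex $B=\scrO_X/v^n$ is a commutative algebra for all large $n$. It is connective, and $\pi_0B$ is the cokernel of $(\pi_0I)^{\otimes n}\to\scrO_X$, which is $\scrO_X/\scrI^n$.
\end{proof}

\subsection{Ranks}
For a perfect complex $F$ over a local ring $S$ with residue field $\kappa$, let $\rk F$ be the total dimension of the homology of $F\otimes_S\kappa$. This is the total rank of a minimal free model of $F$.

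\begin{corollary}
\label{cor:rank}
Let $S$ be a local $\QQ$-algebra, and let $F$ be a non-zero perfect complex with $\rk F=\rho$. There is a commutative $S$-algebra $K$, perfect as an $S$-module, with the same support as $F$ and with
$$\rk K\leqslant(\rho^2-1)^2+1\leqslant\rho^4.$$
\end{corollary}
\begin{proof}
Take the algebra $K_2$ of Corollary \ref{cor:support} for $X=F$. The unit of $F\otimes_SF^{\vee}$ is non-zero after tensoring with $\kappa$, so $\rk I=\rho^2-1$, and $K_2$ is the cofiber of $I^2\to S$.
\end{proof}

\begin{remark}
Consider non-zero perfect complexes with finite length homology over a regular local ring of dimension $d$. In characteristic $2$ their rank is at least $2^d$ \cite{vandebogert}. In characteristic $0$, Iyengar and Walker \cite{IW} found examples of smaller rank, and asked whether a bound $a^d$ holds for some constant $a>1$. Multiplicative arguments show that the analogous examples over group algebras cannot be realized by spaces \cite{RS}, so one might hope that a bound is easier to prove for commutative algebras. Corollary \ref{cor:rank} shows that, in characteristic $0$, a bound $a^d$ for all perfect commutative algebras with finite length homology would already give the bound $a^{d/4}$ for all complexes.
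\end{remark}

\section{Open problems}
\label{sec:open}
\subsection{Connected algebras of small rank}
Theorem \ref{thm:lie} produces connected algebras, but the exponents $m$ and $n$ in its proof depend on the module. Corollary \ref{cor:rank} gives a uniform exponent, but no connectedness. We do not know whether both can be achieved at once.

\begin{problem}
\label{prob:connected}
Is there an absolute constant $C$ such that, in Theorem \ref{thm:lie}, one can always choose $\hfrak$ so that the total cohomology of $\CE^{\bullet}(\hfrak)\otimes_R\QQ$ has dimension at most $\left(\dim\operatorname{H}^{\bullet}(\overline N)\right)^C$?
\end{problem}

When $R$ is the cohomology of the classifying space of a torus, a positive answer would show that an exponential lower bound in Halperin's toral rank problem is equivalent to an exponential lower bound for differential graded modules.

\subsection{Positive characteristic}
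Characteristic $0$ enters our construction only through Section \ref{sec:obstruction}. Although Theorem \ref{thm:tower} fails for spectra, Koszul complexes are animated commutative rings in every characteristic, so the following question is not excluded by that counterexample.

\begin{problem}
Does Theorem \ref{thm:scheme} hold for every Noetherian scheme, with $B$ a sheaf of animated commutative rings?
\end{problem}

\end{document}
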